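\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\UU}{\mathbf{U}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\CU}{\mathcal{C}_{\mathbf U}}
\newcommand{\CB}{\bar{\mathcal{C}}_{\mathbf U}}
\newcommand{\DU}{\mathcal{D}_{\mathbf U}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[The $L^p$ norm of the Cauchy transform]{The $L^p$ norm of the Cauchy transform of Dirichlet's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J05; Secondary 47G10}
\keywords{Poisson equation, Cauchy transform, $q$-Laplacian, rearrangement, Carleman's inequality}

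\begin{abstract}
Let $u$ be a complex-valued solution of $\Delta u=h$ in the unit disk with zero boundary values. For $1<p\le 7/3$ we prove the sharp inequalities $\|\nabla u\|_p\le\lambda_q^{-1/q}\|h\|_p$ and $\|\partial u\|_p\le\frac12\lambda_q^{-1/q}\|h\|_p$, where $1/p+1/q=1$ and $\lambda_q$ is the first eigenvalue of the $q$-Laplacian of the disk. In this range this solves Kalaj's problem on the $L^p$ norm of the Cauchy transform of Dirichlet's problem, which was known for $p=1,2,\infty$. For $p\le2$ the result comes from a rearrangement inequality valid in every simply connected domain of finite area. For $p>7/3$ we improve the known bounds, and we correct the value of the best constant for the gradient at $p=\infty$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation}
We write $\UU$ for the unit disk, $\TT$ for the unit circle, and $d\mu=\frac1\pi\,dx\,dy$. Norms $\|\cdot\|_p$ on plane domains are taken with respect to $\mu$, and on intervals with respect to Lebesgue measure. Functions are complex-valued unless stated otherwise. The exponent conjugate to $p$ is always $q$.

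For $g\in L^1(\UU)$ the Green potential
$$u(z)=\int_\UU\log\left|\frac{z-w}{1-z\bar w}\right|^2g(w)\,d\mu(w)$$
solves $u_{z\bar z}=g$ with zero boundary values. The \emph{Cauchy transform of Dirichlet's problem} (see \cite{aim,kalaj}) is
$$\CU[g](z)=\partial u(z)=\int_\UU K(z,w)g(w)\,d\mu(w),$$
where
\begin{equation}\label{kernel}
K(z,w)=\frac1{z-w}+\frac{\bar w}{1-z\bar w}=\frac{1-|w|^2}{(z-w)(1-z\bar w)}.
\end{equation}
Since $|K(z,w)|\le2/|z-w|$, it is bounded on every $L^p(\UU)$. We also put $\CB[g]=\bar\partial u$ and $\DU[g]=\nabla u$. The Jacobian matrix $\nabla u$ carries the operator norm, so that
\begin{equation}\label{sum}
|\DU[g]|=|\CU[g]|+|\CB[g]|,\qquad \CB[g]=\overline{\CU[\bar g]}.
\end{equation}
In particular $\CU$ and $\CB$ have the same norms.

For a simply connected domain $\Omega$ of finite area, the operators $\mathcal C_\Omega$, $\bar{\mathcal C}_\Omega$, $\mathcal D_\Omega$ are defined in the same way from the Green function of $\Omega$. They satisfy \eqref{sum}, and if $\varphi$ maps $\UU$ conformally onto $\Omega$, then
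\begin{equation}\label{conf}
\varphi'\cdot\bigl(\mathcal C_\Omega[g]\circ\varphi\bigr)=\CU\bigl[\,|\varphi'|^2\,g\circ\varphi\,\bigr].
\end{equation}
The nonincreasing rearrangement of $|g|$ on $(0,\mu(\Omega))$ is $g^*$.

For $1<q<\infty$ the first Dirichlet eigenvalue of the $q$-Laplacian in $\UU$ is
$$\lambda_q=\inf\bigl\{\|\nabla v\|_q^q:\ v\in W_0^{1,q}(\UU,\mathbb R),\ \|v\|_q=1\bigr\}.$$
Thus $\lambda_2=\alpha^2$, where $\alpha\approx2.4048$ is the first positive zero of the Bessel function $J_0$. We set
$$\Lambda_p=2\lambda_q^{-1/q}\quad(1<p<\infty),\qquad\Lambda_1=2,\qquad\Lambda_\infty=1.$$

\subsection{Background}
Anderson and Hinkkanen \cite{ah} showed that the ordinary Cauchy transform has norm $2/\alpha$ on $L^2(\UU)$, and Dostani\'c \cite{dost} estimated its $L^p$ norm. For the transform of Dirichlet's problem, Kalaj \cite[Theorem~A]{kalaj} found the norms $2$, $2/\alpha$ and $4/3$ on $L^1$, $L^2$ and $L^\infty$. By interpolation he obtained
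\begin{equation}\label{old}
\|\CU\|_{L^p\to L^p}\le
\begin{cases}
2\alpha^{2/p-2},&1\le p\le2,\\[2pt]
\frac43\left(\frac3{2\alpha}\right)^{2/p},&2\le p\le\infty,
\end{cases}
\end{equation}
and he stated similar bounds for $\DU$. He left open the exact norm of $\CU$ for $1<p<2$ and $2<p<\infty$, and that of $\DU$ for $1<p<\infty$.

Later, Zhu and Rasila \cite{zr} gave upper bounds for $\|\CU\|_{L^p\to L^q}$ when $3/2<p<2$. Kalaj, Melentijevi\'c and Zhu \cite{kmz} computed the $L^2\to L^2$ and $L^p\to L^\infty$ norms of a Cauchy transform with a different boundary condition. Further results on the ordinary transform and related operators are in \cite{zk,k26}. To our knowledge \eqref{old} has not been improved, and $\|\CU\|_{L^p\to L^p}$ has not been found for any $p\notin\{1,2,\infty\}$.

Our first main result is the following.

\begin{thmA}
For $1\le p\le7/3$,
\begin{equation}\label{A1}
\|\CU\|_{L^p\to L^p}=\|\CB\|_{L^p\to L^p}=\Lambda_p,\qquad\|\DU\|_{L^p\to L^p}=2\Lambda_p.
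\end{equation}
For $7/3\le p\le\infty$ and $\vartheta=7/(3p)$,
\begin{gather}
\Lambda_p\le\|\CU\|_{L^p\to L^p}\le\Lambda_{7/3}^{\vartheta}\,(4/3)^{1-\vartheta},\label{A2}\\
2\Lambda_p\le\|\DU\|_{L^p\to L^p}\le2\Lambda_{7/3}^{\vartheta}.\label{A3}
\end{gather}
In particular $\|\DU\|_{L^\infty\to L^\infty}=2$. For $p\ge13$ we have $\|\CU\|_{L^p\to L^p}>\Lambda_p$.
\end{thmA}

This strictly improves \eqref{old} for every $p\notin\{1,2,\infty\}$ (Corollary~\ref{strict}). For $1<p<2$ the bound \eqref{old} equals $2\lambda_2^{-1/q}$, whereas the true norm is $2\lambda_q^{-1/q}$. The value $16/(3\pi)$ given for $\|\DU\|_{L^\infty\to L^\infty}$ in \cite{kalaj} is incorrect; see Remark~\ref{error}. We do not determine the norms for $7/3<p<\infty$. The number $7/3$ comes from our method, but the last assertion of Theorem~A shows that the formula for $\CU$ does not hold for all $p$.

For $p\le2$, Theorem~A follows from our second main result.

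\begin{thmB}
Let $\Omega$ be a simply connected domain of finite area, let $g\in L^1(\Omega)$ be complex-valued, and let $1\le p\le2$. Then
\begin{equation}\label{B}
\int_\Omega|\mathcal C_\Omega[g]|^p\,d\mu\le\int_0^{\mu(\Omega)}\left(\frac1{\sqrt t}\int_0^tg^*(s)\,ds\right)^pdt.
\end{equation}
The same holds for $\bar{\mathcal C}_\Omega$ and $\frac12\mathcal D_\Omega$. Equality holds when $\Omega$ is a disk and $g$ is nonnegative, radial and nonincreasing.
\end{thmB}

For real $g$ we have $|\partial u|=\frac12|\nabla u|$, and \eqref{B} is Talenti's gradient estimate \cite{talenti}. The complex case with $p=2$ reduces to it. The new case is that of complex $g$ and $p<2$. Here splitting $g$ into real and imaginary parts loses a constant factor, since $\mathcal C_\Omega$ does not preserve real functions. We keep Talenti's use of level sets, but apply it to the dual problem. There an additional holomorphic function appears, and we control it by Carleman's isoperimetric inequality.

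Section~2 contains the lemmas on radial functions and level sets. In Section~3 we compute the $L^\infty$ norm of $\DU$. In Section~4 we prove Theorem~B and find all the norms $L^r\to L^p$ with $p\le2$. Section~5 treats $2<p\le7/3$ by Fourier series and the Lieb--Beckner inequality. The proof of Theorem~A is completed in Section~6.

\section{Some lemmas}

For functions on $(0,1)$ and integers $n$ put
\begin{align*}
\HH_{-n}f(t)&=t^{-(n+1)/2}\int_0^ts^{n/2}f(s)\,ds,&&n\ge0,\\
\HH_nf(t)&=t^{(n-1)/2}\left(\int_0^1s^{n/2}f(s)\,ds-\int_t^1s^{-n/2}f(s)\,ds\right),&&n\ge1.
\end{align*}
Expanding the two fractions in \eqref{kernel} in geometric series gives the formula of \cite[Section~5]{kalaj}:
\begin{equation}\label{modes}
\CU\bigl[f(r^2)e^{id\theta}\bigr]=(\HH_df)(r^2)\,e^{i(d-1)\theta},\qquad z=re^{i\theta},\ d\in\mathbb Z.
\end{equation}
We write $\HH=\HH_0$, so that $\HH f(t)=t^{-1/2}\int_0^tf$. For $g(z)=f(|z|^2)$ we have $\|g\|_p=\|f\|_p$ and
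\begin{equation}\label{radial}
|\CU[g](z)|=|\CB[g](z)|=\tfrac12|\DU[g](z)|=|\HH f(|z|^2)|.
\end{equation}

\begin{lemma}\label{hardy}
Let $1\le p,r\le\infty$ and $1/r+1/r'=1$. Then
\begin{equation}\label{sob}
\|\HH\|_{L^r\to L^p}=\Lambda_{r,p}:=2\sup\frac{\|v\|_{r'}}{\|\nabla v\|_q},
\end{equation}
where $v\not\equiv0$ runs over the real Lipschitz functions on $\overline\UU$ vanishing on $\TT$. In particular $\|\HH\|_{L^p\to L^p}=\Lambda_p$.
\end{lemma}

\begin{proof}
The adjoint of $\HH$ is $\HH^*\psi(s)=\int_s^1t^{-1/2}\psi(t)\,dt$. The norm in question is the supremum of $\|\HH^*\psi\|_{r'}/\|\psi\|_q$ over bounded real $\psi$. The functions $v(z)=\HH^*\psi(|z|^2)$ are exactly the radial competitors in \eqref{sob}, and $|\nabla v(z)|=2|\psi(|z|^2)|$. By the P\'olya--Szeg\H o inequality, radial competitors suffice. Finally, $\|\HH\|_{L^1\to L^1}=\|\HH^*1\|_\infty=2$ and $\|\HH\|_{L^\infty\to L^\infty}=\|\HH1\|_\infty=1$.
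\end{proof}

\begin{proposition}[Carleman \cite{carleman}]\label{carl}
If $D$ is bounded by a smooth Jordan curve and $h$ is holomorphic near $\overline D$, then
$$\int_D|h|^2\,d\mu\le\left(\frac1{2\pi}\int_{\partial D}|h|\,|dz|\right)^2.$$
\end{proposition}

In the rest of this section, $v\not\equiv0$ is a polynomial in $z,\bar z$ that vanishes on $\TT$. On $\overline\UU$ put $\rho=|v|$ and $\ell=\max\rho$. Since $\rho^2$ is a nonconstant polynomial, the level sets of $\rho$ have area zero and $\nabla\rho\ne0$ a.e. By Sard's theorem almost every $t\in(0,\ell)$ is a regular value of $\rho$. For such $t$ let
$$E(t)=\frac1{4\pi}\int_{\{\rho=t\}}|\nabla\rho|\,|dz|>0.$$
For $h$ holomorphic near $\overline\UU$ and $0\le t\le\ell$ let
$$S_h(t)=\int_{\{\rho>t\}}|h|^2\,d\mu.$$
By the coarea formula $S_h$ is absolutely continuous, and for Borel $\omega\ge0$
\begin{equation}\label{coarea}
-S_h'(t)=\frac1\pi\int_{\{\rho=t\}}\frac{|h|^2}{|\nabla\rho|}\,|dz|,\qquad
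\int_\UU\omega(\rho)|\partial\rho|^2\,d\mu=\int_0^\ell\omega E\,dt.
\end{equation}

\begin{lemma}\label{mono}
We have $S_h\le-ES_h'$ a.e. The function
$$R(t)=\exp\left(-\int_0^t\frac{ds}{2E(s)}\right)$$
is positive, decreasing and locally absolutely continuous on $[0,\ell)$, and $S_h/R^2$ is nonincreasing.
\end{lemma}

\begin{proof}
A regular level set $\{\rho=t\}$ consists of finitely many disjoint smooth Jordan curves. Their interiors lie in $\UU$ and cover $\{\rho>t\}$. Apply Proposition~\ref{carl} to each interior and add. By the Cauchy--Schwarz inequality and \eqref{coarea},
$$S_h(t)\le\left(\frac1{2\pi}\int_{\{\rho=t\}}|h|\,|dz|\right)^2\le-E(t)S_h'(t).$$
Taking $h=1$ shows that $1/E\le-S_1'/S_1$ is locally integrable on $[0,\ell)$. Lastly, $(S_h/R^2)'=(S_h'+S_h/E)/R^2\le0$.
\end{proof}

\begin{lemma}[The main lemma]\label{main}
Let $\omega$ be positive and continuous on $[0,\ell)$, with $\omega/R$ nondecreasing. Then for every $h$ holomorphic near $\overline\UU$,
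$$\int_0^\ell\omega E\,dt\le\int_\UU\omega(\rho)\,|\partial v+h|^2\,d\mu.$$
\end{lemma}

\begin{proof}
It is enough to prove that
\begin{equation}\label{Q}
Q(\tau):=\int_{\{\rho>\tau\}}R(\rho)\bigl(|\partial v+h|^2-|\partial\rho|^2\bigr)\,d\mu\ge0,\qquad0<\tau<\ell.
\end{equation}
Indeed, \eqref{Q} then also holds for $\tau=0$. We can write $\omega(t)=R(t)\,\sigma([0,t))$ for $t>0$, with a positive measure $\sigma$. The lemma follows by integrating in $d\sigma(\tau)$ and using \eqref{coarea}.

Fix $\tau$. On $\{\rho>0\}$ put
$$\varepsilon=v/\rho,\qquad a=\partial\rho,\qquad b=\rho\,\bar\varepsilon\,\partial\varepsilon,\qquad k=\bar\varepsilon h.$$
Since $|\varepsilon|=1$, we have
$$\partial v=\varepsilon(a+b),\qquad\bar\partial v=\varepsilon(\bar a-\bar b),\qquad|\partial v+h|=|a+b+k|.$$
Thus the Jacobian of $v$ is $J_v=4\re(a\bar b)$. As $v$ vanishes on $\TT$, its degree at every nonzero point is $0$. The change of variables formula therefore gives $\int_{\{\rho>\tau\}}R(|v|)J_v\,d\mu=0$, that is,
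\begin{equation}\label{id1}
\int_{\{\rho>\tau\}}R(\rho)\re(a\bar b)\,d\mu=0.
\end{equation}

Next let $m(t)=\frac1t\int_\tau^tR(s)\,ds$ for $t\ge\tau$, and $m(t)=0$ for $t\le\tau$. The function $\psi=m(\rho)v$ is Lipschitz with compact support in $\UU$. Since $\partial\bar h=0$, we have $\int_\UU\partial\psi\,\bar h\,d\mu=0$. On $\{\rho>\tau\}$ we have $\partial\psi=\varepsilon\bigl(R(\rho)a+m(\rho)b\bigr)$. Hence
\begin{equation}\label{id2}
\int_{\{\rho>\tau\}}\bigl(R(\rho)a+m(\rho)b\bigr)\bar k\,d\mu=0.
\end{equation}
Now
$$|a+b+k|^2-|a|^2=|b+k|^2+2\re(a\bar b)+2\re(a\bar k).$$
We use \eqref{id1} and \eqref{id2} and complete a square. With $R$ and $m$ evaluated at $\rho$, this gives
\begin{equation}\label{square}
\begin{split}
Q(\tau)&=\int_{\{\rho>\tau\}}\bigl(R|b+k|^2-2m\re(b\bar k)\bigr)\,d\mu\\
&=\int_{\{\rho>\tau\}}\left(R\Bigl|b+k-\frac mRk\Bigr|^2+\Bigl(2m-\frac{m^2}R\Bigr)|h|^2\right)d\mu.
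\end{split}
\end{equation}

The coefficient $2m-m^2/R$ is nonnegative where $m\le R$. The function $t(m(t)-R(t))$ is negative at $\tau$, and its derivative on $(\tau,\ell)$ is $-tR'(t)\ge0$. If it has no zero, we are done. Otherwise there is $t_1\in(\tau,\ell)$ such that $m\le R$ on $[\tau,t_1]$ and $m\ge R$ on $[t_1,\ell)$.

Put $c=m(t_1)=R(t_1)$. On $[t_1,\ell)$ we have $m'=(R-m)/t\le0$, so $R\le m\le c$. Since $x\mapsto2x-x^2/R$ decreases for $x\ge R$,
$$2m-\frac{m^2}R\ge2c-\frac{c^2}R\quad\text{on }[t_1,\ell).$$
By Fubini's theorem and Lemma~\ref{mono},
\begin{align*}
\int_{\{\rho>t_1\}}\frac{|h|^2}{R(\rho)}\,d\mu
&=\frac{S_h(t_1)}c+\int_{t_1}^\ell\frac{S_h}{R^2}\,(-R')\,dt\\
&\le\frac{S_h(t_1)}c+\frac{S_h(t_1)}{c^2}\,c=\frac{2S_h(t_1)}c.
\end{align*}
Therefore $\int_{\{\rho>t_1\}}(2c-c^2/R)|h|^2\,d\mu\ge0$, and \eqref{square} yields \eqref{Q}.
\end{proof}

The next lemma provides the weight to be used in Lemma~\ref{main}.

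\begin{lemma}\label{weight}
Let $1<p<2$ and $\kappa=p/(2-p)$. Let $\varphi$ be conformal near $\overline\UU$ and put $S=S_{\varphi'}$. Let $M(s)=\int_0^sg^*$, where $g^*$ is bounded, nonnegative, nonincreasing and not identically zero on $(0,S(0))$. Then there is a bounded function $\omega$ satisfying the hypotheses of Lemma~\ref{main} such that
\begin{equation}\label{W}
\int_0^\ell\frac{M(S)^2}{\omega E}\,dt+\frac1\kappa\int_0^\ell\omega^\kappa\,(-S')\,dt\le\frac2p\int_0^{S(0)}\left(\frac{M(s)}{\sqrt s}\right)^pds.
\end{equation}
\end{lemma}

\begin{proof}
Define
$$\eta(t)=\left(\frac{M(S(t))}{\sqrt{S(t)}}\right)^{2-p},\qquad\omega(t)=R(t)\max_{0\le s\le t}\frac{\eta(s)}{R(s)}.$$
Both functions are positive and locally absolutely continuous on $[0,\ell)$. The quotient $\omega/R$ is nondecreasing, $\omega(0)=\eta(0)$, and $\eta\le\omega\le\sup\eta<\infty$. Since $M(s)/s$ is nonincreasing and $S'\le0$,
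\begin{equation}\label{eta}
\frac{\eta'}\eta\ge\frac{2-p}2\,\frac{S'}S\ge\frac{S'}{2S}.
\end{equation}

Put $\delta=\eta^\kappa(-S'-S/E)$. By Lemma~\ref{mono}, $\delta\ge0$. We claim that
\begin{equation}\label{claim}
\frac S\kappa\,(\omega^\kappa-\eta^\kappa)'\le\delta\quad\text{a.e.}
\end{equation}
The left side vanishes a.e.\ on $\{\omega=\eta\}$. On the open set $\{\omega>\eta\}$ the quotient $\omega/R$ is locally constant, so $\omega'/\omega=-1/(2E)$. There, by \eqref{eta}, the left side is at most
$$-\frac{S\omega^\kappa}{2E}-\frac{\eta^\kappa S'}2\le\frac\delta2\le\delta.$$
This proves \eqref{claim}.

Let $Z=S(\omega^\kappa-\eta^\kappa)/\kappa$, so that $Z\ge0$ and $Z(0)=0$. Since $M(S)^2=S\eta^{\kappa+1}$ and $\omega\ge\eta$, the claim gives
$$\frac{M(S)^2}{\omega E}\le\frac{S\eta^\kappa}E=-\eta^\kappa S'-\delta\le-\eta^\kappa S'-Z'+\frac{S'}\kappa(\omega^\kappa-\eta^\kappa).$$
As $1+1/\kappa=2/p$, this says that
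$$\frac{M(S)^2}{\omega E}+\frac1\kappa\,\omega^\kappa(-S')\le\frac2p\left(\frac{M(S)}{\sqrt S}\right)^p(-S')-Z'.$$
Integrate over $[0,t]$, drop the term $-Z(t)\le0$, and let $t\to\ell$.
\end{proof}

\section{$L^\infty$ norm of the gradient}

\begin{theorem}\label{infty}
We have $\|\DU\|_{L^\infty\to L^\infty}=2$.
\end{theorem}

\begin{proof}
For $g=1$ we have $u=|z|^2-1$ and $|\nabla u|=2|z|$, so the norm is at least $2$.

The derivative of $u$ in the direction $e^{i\beta}$ is $\int_\UU2\re(e^{i\beta}K(z,w))g(w)\,d\mu(w)$. By rotation it suffices to show that for $0\le r<1$
$$I:=\int_\UU2\bigl|\re\bigl(e^{i\beta}K(r,w)\bigr)\bigr|\,d\mu(w)\le2.$$
As in \cite{kalaj}, substitute $w=(r-\zeta)/(1-r\zeta)$. Then
\begin{equation}\label{mobius}
K(r,w)=\frac{1-|\zeta|^2}{(1-r^2)\zeta},\qquad d\mu(w)=\frac{(1-r^2)^2}{|1-r\zeta|^4}\,d\mu(\zeta),
\end{equation}
and so
$$I=(1-r^2)\int_0^1(1-s^2)\int_0^{2\pi}\frac{4|\cos(\theta-\beta)|}{|1-rse^{i\theta}|^4}\,\frac{d\theta}{2\pi}\,ds.$$
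From $(1-\zeta)^{-2}=\sum(k+1)\zeta^k$ we get, for $0\le x<1$,
\begin{align*}
\int_0^{2\pi}\frac1{|1-xe^{i\theta}|^4}\,\frac{d\theta}{2\pi}&=\sum_{k\ge0}(k+1)^2x^{2k},\\
\int_0^{2\pi}\frac{\cos2(\theta-\beta)}{|1-xe^{i\theta}|^4}\,\frac{d\theta}{2\pi}&=\cos2\beta\sum_{k\ge0}k(k+2)x^{2k}.
\end{align*}
Now $4|\cos y|\le3+\cos2y$ and $3(k+1)^2+k(k+2)=(2k+1)(2k+3)$. Hence
\[I\le(1-r^2)\sum_{k\ge0}(2k+1)(2k+3)\,r^{2k}\int_0^1(1-s^2)s^{2k}\,ds=2.\qedhere\]
\end{proof}

\begin{remark}\label{error}
In \cite{kalaj} (we refer to the arXiv version) this norm is stated to be $16/(3\pi)<2$, which the example $g=1$ contradicts. That number is the value of $I$ at $r=0$. In the proof of \cite[Lemma~2.3]{kalaj} the factor $|1-\bar zw|^2$ is replaced by $(1-\bar zw)^2$, and this changes the argument of the kernel. The same example shows that the bound for $\|\DU\|_{L^p\to L^p}$ interpolated from $16/(3\pi)$ fails for large $p$.

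The modulus of the kernel is unaffected, and so is \eqref{old}. In particular, \eqref{mobius} confirms Kalaj's estimate
\begin{equation}\label{43}
\|\CU\|_{L^\infty\to L^\infty}\le\sup_{0\le r<1}(1-r^2)\sum_{k\ge0}\frac{4(k+1)^2\,r^{2k}}{(2k+1)(2k+3)}=\frac43.
\end{equation}
\end{remark}

\section{$L^p$ norm of the Cauchy transform for $p\le2$}

\begin{theorem}\label{small}
Let $1\le p\le2$, $1\le r\le\infty$ and $(r,p)\ne(1,2)$. With $\Lambda_{r,p}$ as in \eqref{sob},
$$\|\CU\|_{L^r\to L^p}=\|\CB\|_{L^r\to L^p}=\tfrac12\|\DU\|_{L^r\to L^p}=\Lambda_{r,p}.$$
In particular \eqref{A1} holds for $1\le p\le2$. Among simply connected domains $\Omega$ of given finite area, the disk maximizes each of the three norms; that is, they are at most $\mu(\Omega)^{1/2+1/p-1/r}\Lambda_{r,p}$.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~B, the identity $\|g^*\|_r=\|g\|_r$, Lemma~\ref{hardy} and scaling. The lower bounds for the disk follow from \eqref{radial} and Lemma~\ref{hardy}.
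\end{proof}

\begin{proof}[Proof of Theorem~B]
By \eqref{sum} it suffices to treat $\mathcal C_\Omega$. The statement about equality follows from \eqref{radial}. Let $\varphi$ map $\UU$ conformally onto $\Omega$.

\emph{Step 1.} Assume that $\varphi$ is conformal near $\overline\UU$, that $g\ne0$ is bounded, and that $1<p<2$. Let $B$ be the right side of \eqref{B}, and put $d\nu=|\varphi'|^2d\mu$. Let $u\in C^1(\overline\UU)\cap W^{2,2}(\UU)$ be the Green potential of $|\varphi'|^2g\circ\varphi$, and let $F=\partial u/\varphi'$. By \eqref{conf} we must show that $\int_\UU|F|^p\,d\nu\le B$.

Every polynomial $f$ in $z,\bar z$ can be written as $f=\partial v+h$, where $v$ is a polynomial vanishing on $\TT$ and $h$ is a holomorphic polynomial. Indeed, for $f=(j+1)z^j\bar z^n$ take
$$v=z^{j+1}\bar z^n-z^{j+1-n}\quad(n\le j),\qquad v=z^{j+1}\bar z^n-\bar z^{\,n-j-1}\quad(n>j).$$
Since $u$ and $v$ vanish on $\TT$, integration by parts gives
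$$\int_\UU\partial u\,\bar f\,d\mu=-\int_\UU u_{z\bar z}\,\bar v\,d\mu=-\int_\UU(g\circ\varphi)\,\bar v\,d\nu.$$
We claim that
\begin{equation}\label{dual}
\left|\int_\UU F\,\overline{(f/\varphi')}\,d\nu\right|=\left|\int_\UU\partial u\,\bar f\,d\mu\right|\le\frac Bp+\frac1q\int_\UU|f/\varphi'|^q\,d\nu.
\end{equation}

This is clear if $v\equiv0$. Otherwise we use the notation of Section~2, with $S(t)=\nu(\{\rho>t\})$, $S(0)=\mu(\Omega)$, and the weight $\omega$ of Lemma~\ref{weight}. The integral of $|g\circ\varphi|\,d\nu$ over a set of $\nu$-measure $s$ is at most $M(s)$. Hence
$$\int_\UU|g\circ\varphi|\,\rho\,d\nu\le\int_0^\ell M(S)\,dt\le\frac12\int_0^\ell\frac{M(S)^2}{\omega E}\,dt+\frac12\int_0^\ell\omega E\,dt.$$
Since $1/\kappa+2/q=1$, Lemma~\ref{main} and Young's inequality give
$$\int_0^\ell\omega E\,dt\le\int_\UU\omega(\rho)|f/\varphi'|^2\,d\nu\le\frac1\kappa\int_0^\ell\omega^\kappa(-S')\,dt+\frac2q\int_\UU|f/\varphi'|^q\,d\nu.$$
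These two estimates and \eqref{W} prove \eqref{dual}.

The functions $f/\varphi'$ are dense in $L^q(\nu)$. Letting them tend to $|F|^{p-2}F$ in \eqref{dual}, we obtain
$$\int_\UU|F|^p\,d\nu\le\frac Bp+\frac1q\int_\UU|F|^p\,d\nu,$$
which is \eqref{B}. The cases $p=1$ and $p=2$ follow by continuity in $p$.

\emph{Step 2.} Let $\Omega$ be arbitrary and let $g$ be bounded with compact support. For $r<1$ close to $1$, Step~1 applies to $\Omega_r=\varphi(r\UU)$. The kernel of $\mathcal C_{r\UU}$ is $\frac1{z-w}+\frac{\bar w}{r^2-z\bar w}$. By conformal invariance, $\mathcal C_{\Omega_r}[g]\to\mathcal C_\Omega[g]$ pointwise as $r\to1$. Fatou's lemma gives \eqref{B}.

Finally, any $g\in L^1(\Omega)$ is an $L^1$ limit of bounded, compactly supported functions $g_n$ with $|g_n|\le|g|$. By \eqref{conf} and the boundedness of $\CU$ on $L^1$, a subsequence of $\mathcal C_\Omega[g_n]$ converges a.e.\ to $\mathcal C_\Omega[g]$. Since $g_n^*\le g^*$, Fatou's lemma finishes the proof.
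\end{proof}

\section{Beyond the Hilbert case}

\begin{theorem}\label{large}
The equalities \eqref{A1} hold for $2<p\le7/3$.
\end{theorem}

We decompose $g$ into angular modes, as was done for $p=2$ in \cite{ah,kalaj}. The following inequality takes the place of orthogonality. It is the dual form of the sharp Hardy--Littlewood--Sobolev inequality on the circle. We write $(x)_n=x(x+1)\cdots(x+n-1)$ and $(x)_0=1$.

\begin{proposition}[Lieb \cite{lieb}, Beckner \cite{beckner}]\label{beck}
For $2<p<\infty$ and every finite sum $\sum c_de^{id\theta}$,
$$\left(\int_0^{2\pi}\Bigl|\sum_dc_de^{id\theta}\Bigr|^p\frac{d\theta}{2\pi}\right)^{2/p}\le\sum_d\frac{(1-1/p)_{|d|}}{(1/p)_{|d|}}\,|c_d|^2.$$
\end{proposition}

We use it with exponent $7/3$, where the multipliers are
$$\gamma_n=\frac{(4/7)_n}{(3/7)_n},\qquad\gamma_0=1,\quad\gamma_1=\frac43,\quad\gamma_2=\frac{22}{15}.$$

We need two more lemmas. The first concerns the extremal function of $\HH$. Its Euler--Lagrange equation is of the type studied by Boyd \cite{boyd}.

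\begin{lemma}\label{extremal}
Let $2<p<\infty$. There is $\phi\ge0$ with $\|\phi\|_p=1$, $\|\HH\phi\|_p=\Lambda_p$ and
\begin{equation}\label{EL}
\HH^*\bigl[(\HH\phi)^{p-1}\bigr]=\Lambda_p^p\,\phi^{p-1}.
\end{equation}
Moreover $\phi(t)^{p-1}\ge1-t$ and $\Lambda_p^p\le2/p$. If $p\le7/3$, then $\Lambda_p>4/5$.
\end{lemma}

\begin{proof}
We have $|\HH f(t)|\le t^{1/2-1/p}\|f\|_p\le\|f\|_p$. By dominated convergence $\HH$ maps weakly convergent sequences in $L^p$ to norm convergent ones. Hence its norm is attained at some $\phi\ge0$, and \eqref{EL} is the Euler--Lagrange equation. It shows that $\phi$ is continuous and decreasing on $[0,1]$, with $\phi(1)=0$.

Put $y(t)=\int_0^t\phi$. Then $\Lambda_p^p(\phi^{p-1})'=-t^{-p/2}y^{p-1}$, and therefore
$$\frac d{dt}\Bigl((p-1)\Lambda_p^p\,t\phi^p+t^{1-p/2}y^p\Bigr)=(p-1)\Lambda_p^p\phi^p+\Bigl(1-\frac p2\Bigr)(\HH\phi)^p.$$
Integrating over $(0,1)$ gives $y(1)^p=\frac p2\Lambda_p^p$. Since $y(1)\le\|\phi\|_p=1$, we get $\Lambda_p^p\le2/p$. By concavity $y(s)\ge sy(1)$, so \eqref{EL} yields
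$$\phi(t)^{p-1}\ge\frac{y(1)^{p-1}}{\Lambda_p^p}\int_t^1s^{p/2-1}\,ds=\frac{1-t^{p/2}}{y(1)}\ge1-t.$$

Finally, $\HH^*$ maps $\sqrt t$ to $1-t$. Thus $\Lambda_p\ge\bigl(\frac{q+2}{2q+2}\bigr)^{1/q}$. This bound increases with $q$, because $\log\frac{2q+2}{q+2}$ is concave and vanishes at $q=0$. If $p\le7/3$, then $q\ge7/4$, and $\Lambda_p\ge(15/22)^{4/7}>4/5$.
\end{proof}

\begin{lemma}\label{gap}
For bounded $f$ put $N(f)=\int_0^1|f(t)|^2(1-t)^{1/4}\,dt$.

\noindent{\rm(a)} If $\int_0^{1/2}f=0$, then $\frac43\|\HH f\|_{7/3}^2\le\frac{16}{25}N(f)$.

\noindent{\rm(b)} If $d\ne0$, then $\gamma_{|d|}\|\HH_df\|_{7/3}^2\le\frac{16}{25}N(f)$.
\end{lemma}

\begin{proof}
Assume that $N(f)=1$. Since $0.421^6<0.48^7$, in (a) and in the cases $d=\pm1$ it suffices to prove
\begin{equation}\label{target}
\int_0^1|\HH_df|^{7/3}\,dt\le0.421.
\end{equation}

\emph{The case $d=0$.} Let $N_1$ and $N_2$ be the contributions to $N(f)$ of $(0,\frac12)$ and $(\frac12,1)$. For $t\le\frac12$ we have $\int_0^tf=\int_0^{1/2}(\chi_{[0,t]}-2t)f$. By the Cauchy--Schwarz inequality,
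$$|\HH f(t)|^2\le2^{1/4}(1-2t)N_1.$$
For $t\ge\frac12$ we have $\int_0^tf=\int_{1/2}^tf$. The mean of $(1-s)^{-1/4}$ over $(\frac12,t)$ is at most its mean $\frac432^{1/4}$ over $(\frac12,1)$. Hence
$$|\HH f(t)|^2\le\frac{t-1/2}t\cdot\frac43\,2^{1/4}N_2\le0.8\,N_2.$$
It follows that $\int_0^1|\HH f|^{7/3}\le\frac3{13}2^{7/24}N_1+0.4N_2\le0.4$. This proves (a).

\emph{$L^2$ estimates for $d=\pm n$, $n\ge1$.} Direct integration shows that $\HH_n^*\HH_n$ and $\HH_{-n}^*\HH_{-n}$ are the same operator $G_n$, with the nonnegative symmetric kernel
$$G_n(s,t)=\frac{(st)^{n/2}}n\bigl(\max(s,t)^{-n}-1\bigr).$$
By Schur's test, for every positive function $\psi$,
$$\|\HH_{\pm n}f\|_2^2\le\int_0^1|f|^2\,\frac{G_n\psi}\psi\,dt.$$
Write $x=1-t$. For $\psi=t^{n/2}$ we have $G_n\psi=t^{n/2}x/(n+1)$. For $n=1$ and $\psi=\sqrt t\,(2+12x)$ we have $G_1\psi=\sqrt t\,(3x+2x^2)$. In the latter case $G_1\psi/\psi\le\frac38x^{1/4}$, because $4x^{3/4}\le1+3x$ gives
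$$8x^{3/4}(3+2x)\le6+22x+12x^2\le3(2+12x).$$
Thus
\begin{equation}\label{L2}
\|\HH_{\pm n}f\|_2^2\le\frac1{n+1},\qquad\|\HH_{\pm1}f\|_2^2\le\frac38.
\end{equation}

\emph{Pointwise estimates.} By the Cauchy--Schwarz inequality, for $n\ge1$,
\begin{equation}\label{neg}
|\HH_{-n}f(t)|^2\le\int_0^1\frac{s^n\,ds}{(1-ts)^{1/4}}\le\int_0^1\frac{s\,ds}{(1-s)^{1/4}}=\frac{16}{21}<1,
\end{equation}
and $|\HH_nf(t)|^2\le k_n(t)$, where
$$k_n(t)=t^{n-1}\left(\int_0^t\frac{s^n\,ds}{(1-s)^{1/4}}+\int_t^1\frac{(1-s^n)^2\,ds}{s^n(1-s)^{1/4}}\right).$$
For $d=-1$, \eqref{target} follows at once from \eqref{L2} and \eqref{neg}.

\emph{The case $|d|=n\ge2$.} Since $(1-s^n)^2\le(1-s^n)^{1/4}\le n^{1/4}(1-s)^{1/4}$,
$$k_n(t)\le t^{n-1}+\frac{n^{1/4}}{n-1}(1-t^{n-1})\le2^{1/4}.$$
Together with \eqref{L2} and \eqref{neg}, this gives
$$\gamma_n\|\HH_{\pm n}f\|_{7/3}^2\le2^{1/28}\gamma_n(n+1)^{-6/7}.$$
For $n=2$ the right side is less than $0.59$. It decreases with $n$, because
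$$\log\frac{\gamma_{n+1}}{\gamma_n}\le\frac1{7n+3}\le\frac6{7(n+2)}\le\frac67\log\frac{n+2}{n+1}.$$

\emph{The case $d=1$.} We have $k_1'(t)=(2t-1)t^{-1}(1-t)^{-1/4}$. So $k_1$ decreases on $(0,\frac12)$ and then increases to $k_1(1)=16/21$. Also $(k_1+\log t)'\le2$ on $(0,\frac12)$. Since $(1-s)^{7/4}\le(1-s)(1-\frac34s)$,
$$\lim_{t\to0}\bigl(k_1(t)+\log t\bigr)=-\int_0^1\frac{1-(1-s)^{7/4}}s\,ds\le-\frac{11}8.$$
As $2e^{-2}<3/8$, it follows that $k_1(t)\le\log(1/t)-1$ for $t\le e^{-2}$. Consequently $k_1\le1$ on $[e^{-2},1]$.

The function $X^{7/6}-X$ is nonpositive on $[0,1]$ and increasing on $[1,\infty)$. Using \eqref{L2} and substituting $t=e^{-2-\xi}$, we get
$$\int_0^1|\HH_1f|^{7/3}\,dt\le\frac38+e^{-2}\int_0^\infty\bigl((1+\xi)^{7/6}-(1+\xi)\bigr)e^{-\xi}\,d\xi.$$
The first two moments of $1+\xi$ with respect to $e^{-\xi}d\xi$ are $2$ and $5$. By H\"older's inequality its moment of order $7/6$ is at most $160^{1/6}<7/3$. The right side is therefore less than $\frac38+\frac13e^{-2}<0.421$.
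\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
By \eqref{sum}, \eqref{radial} and Lemma~\ref{hardy}, it suffices to prove $\|\CU[g]\|_p\le\Lambda_p\|g\|_p$ for polynomials $g$. Let $\phi$ be as in Lemma~\ref{extremal}. Since $(p-2)/(p-1)\le1/4$, that lemma gives
\begin{equation}\label{compare}
\tfrac{16}{25}N(f)\le\Lambda_p^2\int_0^1|f|^2\phi^{p-2}\,dt.
\end{equation}
We claim that for all $d\in\mathbb Z$ and all bounded $f$,
\begin{equation}\label{each}
\gamma_{|d|}\|\HH_df\|_p^2\le\Lambda_p^2\int_0^1|f|^2\phi^{p-2}\,dt.
\end{equation}
For $d\ne0$ this follows from Lemma~\ref{gap}(b), \eqref{compare} and $\|\cdot\|_p\le\|\cdot\|_{7/3}$.

For $d=0$ we may assume that $f$ is real, since $|\HH f|\le\HH|f|$. Write $f=c\phi+f_1$, where $c\in\mathbb R$ and $\int_0^{1/2}f_1=0$. We use the standard smoothness estimate for real $L^p$ (cf.\ \cite{bcl}): by H\"older's inequality, the second derivative of $s\mapsto\|X+sY\|_p^2$ is at most $2(p-1)\|Y\|_p^2$. Taylor's formula gives
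$$\|\HH f\|_p^2\le c^2\Lambda_p^2+2c\Lambda_p^{2-p}\int_0^1(\HH\phi)^{p-1}\,\HH f_1\,dt+(p-1)\|\HH f_1\|_p^2.$$
Apply \eqref{EL} to the middle term. Apply $p-1\le4/3$, Lemma~\ref{gap}(a) and \eqref{compare} to the last one. We obtain
$$\|\HH f\|_p^2\le\Lambda_p^2\int_0^1\bigl(c^2\phi^p+2c\phi^{p-1}f_1+f_1^2\phi^{p-2}\bigr)\,dt=\Lambda_p^2\int_0^1f^2\phi^{p-2}\,dt.$$
This proves \eqref{each}.

Now write $g=\sum_dg_d(r^2)e^{id\theta}$, a finite sum with bounded $g_d$. By \eqref{modes} and Proposition~\ref{beck} with exponent $7/3\ge p$,
$$\left(\int_0^{2\pi}|\CU[g](\sqrt t\,e^{i\theta})|^p\,\frac{d\theta}{2\pi}\right)^{2/p}\le\sum_d\gamma_{|d|}|\HH_dg_d(t)|^2.$$
Take the norm in $L^{p/2}(0,1)$. Minkowski's inequality, \eqref{each}, Parseval's formula and H\"older's inequality yield
\begin{align*}
\|\CU[g]\|_p^2&\le\sum_d\gamma_{|d|}\|\HH_dg_d\|_p^2\\
&\le\Lambda_p^2\int_\UU|g(z)|^2\phi(|z|^2)^{p-2}\,d\mu(z)\le\Lambda_p^2\|g\|_p^2.\qedhere
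\end{align*}
\end{proof}

\section{Refinement for large $p$}

We use the Riesz--Thorin theorem in the following form: for a complex-linear operator $T$, the quantity $\log\|T\|_{L^p\to L^p}$ is a convex function of $1/p$.

\begin{proof}[Proof of Theorem~A]
The equalities \eqref{A1} are contained in Theorems~\ref{small} and~\ref{large}. The lower bounds in \eqref{A2} and \eqref{A3} follow from \eqref{radial} and Lemma~\ref{hardy}.

Interpolating between $p=7/3$ and \eqref{43} gives the upper bound in \eqref{A2}. By \eqref{sum}, the norm of $\DU$ is the supremum of the norms of the complex-linear operators $\CU+\varepsilon\,\CB$, where $\varepsilon$ runs over the measurable unimodular functions. Interpolating each of them between $p=7/3$ and $p=\infty$, with Theorem~\ref{infty}, gives the upper bound in \eqref{A3}.

For the last assertion take $g=z/|z|$, which is extremal for $p=\infty$ by \cite{kalaj}. Then $\|g\|_p=1$ and $\CU[g]=2|z|-\frac43$. This settles $p=\infty$. For finite $p$,
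$$\|\CU[g]\|_p^p\ge\int_0^{2/3}\Bigl(\frac43-2r\Bigr)^p2r\,dr=\frac2p\cdot\frac{4p\,(4/3)^p}{9(p+1)(p+2)}.$$
The last fraction exceeds $1$ at $p=13$, since $(4/3)^{13}>42$, and it increases for $p\ge13$. By Lemma~\ref{extremal}, $\Lambda_p^p\le2/p$. Hence $\|\CU[g]\|_p>\Lambda_p$.
\end{proof}

\begin{corollary}\label{strict}
For every $p\notin\{1,2,\infty\}$, the value or upper bound for $\|\CU\|_{L^p\to L^p}$ in Theorem~A is strictly smaller than the right side of \eqref{old}.
\end{corollary}

\begin{proof}
By Lemma~\ref{hardy}, $\log\Lambda_p$ is convex in $1/p$. On an interval, a convex function either lies strictly below its chord at all interior points or coincides with it.

For $2<p<\infty$ coincidence would mean $\Lambda_p^p\equiv4/\alpha^2$, which contradicts $\Lambda_p^p\le2/p$. Thus $\Lambda_p<(2/\alpha)^{2/p}$. This settles $2<p\le7/3$. It also shows that the upper bound in \eqref{A2} is less than $(2/\alpha)^{2/p}(4/3)^{1-7/(3p)}$, while the bound in \eqref{old} equals $(2/\alpha)^{2/p}(4/3)^{1-2/p}$.

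For $1<p<2$ coincidence would mean $\lambda_q\equiv\alpha^2$. But H\"older's inequality gives
$$|\HH^*\psi(s)|^q\le\Bigl(\frac2{2-p}\Bigr)^{q-1}(1-\sqrt s)^{q-1}\|\psi\|_q^q.$$
Integrating in $s$, we find $\lambda_q\ge q(q+1)(2-p)^{q-1}$, and this tends to $\infty$ with $q$.
\end{proof}

We finish by restating the sharp estimates for the Laplacian $\Delta=4\partial\bar\partial$.

\begin{corollary}
Let $1<p\le7/3$, and let $u\in W^{2,p}(\UU)\cap W^{1,p}_0(\UU)$ be a complex-valued solution of $\Delta u=h$. Then
$$\|\nabla u\|_p\le\lambda_q^{-1/q}\|h\|_p,\qquad\max\bigl\{\|\partial u\|_p,\|\bar\partial u\|_p\bigr\}\le\tfrac12\lambda_q^{-1/q}\|h\|_p.$$
If $h$ is bounded, then $\|\nabla u\|_\infty\le\frac12\|h\|_\infty$. All three constants are sharp.
\end{corollary}

\end{document}
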